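\documentclass[notitlepage,12pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\f{\varphi}
\def\eps{\varepsilon}
\def\Ds{(-\Delta)^{s}}
\def\sstar{{2^*_s}}
\def\Dp{\widetilde{\mathcal D}^s(\R^n_+)}
\def\E{\mathcal E_s^\lambda}
\def\Sl{\mathcal S_\lambda}
\def\irn{\int_{\R^n}}
\def\irp{\int_{\R^n_+}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title{Extremals for fractional Hardy--Sobolev inequalities\\
on half spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We give a short proof of the theorems of Musina and Nazarov on extremals for
fractional Hardy--Sobolev inequalities on half-spaces. Compactness comes from a
pointwise estimate and the Cauchy--Schwarz inequality, for subcritical and critical
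exponents alike.}

\medskip\noindent
\textbf{2020 Mathematics Subject Classification:} 35A23; 35R11.
\end{abstract}

\section{Introduction}

We consider the best constants in Hardy--Sobolev inequalities for the restricted
Dirichlet fractional Laplacian on
$$
\R^n_+=\{x=(x_1,x')\in\R\times\R^{n-1}~|~x_1>0\}.
$$
Here $0<s<1$, $n>2s$ and $\sstar=\frac{2n}{n-2s}$. The quadratic form of $\Ds$ is
\begin{equation}
\label{eq:form}
[u]^2:=\langle\Ds u,u\rangle=\frac{C_{n,s}}{2}
\iint\limits_{\R^n\times\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dxdy,
\qquad
C_{n,s}=\frac{s2^{2s}\Gamma(\frac n2+s)}{\pi^{\frac n2}\Gamma(1-s)}.
\end{equation}
The Hilbert space $\mathcal D^s(\R^n)=\{u\in L^\sstar(\R^n)~|~[u]<\infty\}$ contains
$\mathcal C^\infty_0(\R^n)$ as a dense subspace. The closure of
$\mathcal C^\infty_0(\R^n_+)$ in it is denoted by $\Dp$.

We use three standard facts, which are also the background of \cite{MN}. The first is
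the Rellich theorem: the embedding of $\mathcal D^s(\R^n)$ into $L^q_{\rm loc}(\R^n)$
is compact for $1\le q<\sstar$, see \cite{DPV}. The second is the sharp Sobolev
inequality \cite{Li,CoTa},
\begin{equation}
\label{eq:Sobolev}
[u]^2\ge\mathcal S_s\|u\|_\sstar^2,\qquad u\in\mathcal D^s(\R^n),
\end{equation}
in which equality holds exactly for the multiples of translates and dilates of
$U_s(x)=(1+|x|^2)^{\frac{2s-n}{2}}$. The third is the Hardy inequality of Bogdan and
Dyda \cite{BD},
\begin{equation}
\label{eq:Hardy}
[u]^2\ge\mathcal H_s\|x_1^{-s}u\|_2^2,\qquad u\in\Dp,\qquad
\mathcal H_s=\frac1\pi\Gamma\Big(s+\frac12\Big)^2.
\end{equation}

Our standing assumptions are
\begin{equation}
\label{eq:data}
2<p\le\sstar,\qquad\lambda<\mathcal H_s,\qquad\frac bn=\frac1p-\frac1\sstar.
\end{equation}
Thus $0\le b<s$, and $b=0$ only for $p=\sstar$. By (\ref{eq:Hardy}), the bilinear form
$$
\E(u,v)=\langle\Ds u,v\rangle-\lambda\irp x_1^{-2s}uv\,dx
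$$
is an equivalent scalar product on $\Dp$; we write $\E(u)=\E(u,u)$. H\"older's
inequality gives
$\|x_1^{-b}u\|_p\le\|x_1^{-s}u\|_2^{b/s}\|u\|_\sstar^{1-b/s}$, so that
$$
\mathcal S_s^{\lambda,p}(\R^n_+):=\inf_{u\in\Dp,\ u\ne0}\
\frac{\E(u)}{\|x_1^{-b}u\|_p^2}>0 .
$$
The quantities $[u]$, $\E(u)$ and $\|x_1^{-b}u\|_p$ are unchanged when $u$ is replaced by
\begin{equation}
\label{eq:sym}
\tilde u(x)=r^{\frac{n-2s}{2}}u(rx_1,rx'+z'),\qquad r>0,\quad z'\in\R^{n-1}.
\end{equation}

The following three theorems are due to Musina and Nazarov
\cite[Theorems 1.1--1.3]{MN}. We prove all of them under the original hypotheses.

\begin{Theorem}
\label{T:sub}
If $2<p<\sstar$ and $\lambda<\mathcal H_s$, then $\mathcal S_s^{\lambda,p}(\R^n_+)$ has
a minimizer in $\Dp$.
\end{Theorem}

At the critical exponent the answer depends on a comparison with the Sobolev constant.

\begin{Theorem}
\label{T:gap}
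Let $\lambda<\mathcal H_s$. Then
\begin{itemize}
\item[$i)$] $\mathcal S_s^{\lambda,\sstar}(\R^n_+)\le\mathcal S_s$;
\item[$ii)$] for $\lambda\le0$ equality holds in $i)$, and there is no minimizer;
\item[$iii)$] for $\lambda>0$ and $n\ge4s$ the inequality in $i)$ is strict.
\end{itemize}
\end{Theorem}

\begin{Theorem}
\label{T:crit}
Let $0<\lambda<\mathcal H_s$. Then $\mathcal S_s^{\lambda,\sstar}(\R^n_+)$ has a
minimizer in $\Dp$ whenever $\mathcal S_s^{\lambda,\sstar}(\R^n_+)<\mathcal S_s$, and
hence whenever $n\ge4s$.
\end{Theorem}

The proof in \cite{MN} normalizes a concentration function, applies Ekeland's
principle, and localizes by means of a covering and a commutator estimate for cut-off
functions. For Theorem \ref{T:gap} $iii)$ it quotes results on the fractional
Brezis--Nirenberg problem. Frank, Jin and Xiong \cite{FJX} treat the regional form on
$\R^n_+$, which corresponds to $p=\sstar$ and one particular $\lambda$. They use a
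refined Sobolev inequality of the type in \cite{GMO} and the Brezis--Lieb lemma. For
weights singular on subspaces of higher codimension, Mallick \cite{Ma} combines the
same lemma with rearrangement and the Morrey-type inequality of \cite{PP}. For
fractional operators on hyperbolic space, Chen and Chen \cite{CC} obtain minimizers
from a frequency decomposition and the Brezis--Lieb lemma. On the whole space, Dietze
and Nam \cite{DN} avoid refined inequalities, but use localization and again the
Brezis--Lieb lemma.

None of these tools is needed as an input here. We work with the potential
$V=x_1^{-pb}|u|^{p-2}$ and make two observations. First, $V(x)$ defines a length at
each point $x$. Comparing $|u(x)|$ with the mean of $|u|$ on the ball of that radius
produces a ball that carries a definite amount of $u$ (Lemma \ref{L:ball}). Second,
freezing $V$ turns the Hardy--Sobolev inequality into the nonnegativity of a quadratic
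form. The Cauchy--Schwarz inequality for this form shows that every minimizing sequence
almost solves the Euler--Lagrange equation (Lemma \ref{L:EL}). It then remains to take
a weak limit. Theorem \ref{T:gap} $iii)$ is proved directly, with the test function
$(U_s-\eps)^+$.

Several ideas are borrowed. The plan of finding a ball and then asking whether it moves
away from the boundary is that of \cite{FJX}, the closest earlier argument. A radius
depending on the point is Hedberg's device \cite{He}. Combining it with averages of
$|u(x)-u(y)|$ is the idea of a short proof of the fractional Sobolev inequality usually
attributed to Brezis. Identifying a minimizer through the limit equation is classical;
see \cite{FL}, where the approximate equation comes from Ekeland's principle. The
comparison in Theorem \ref{T:gap} $iii)$ goes back to \cite{BN}, and truncating the
values of an extremal, instead of multiplying it by a cut-off function, is used in
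\cite{MPSY}.

Section \ref{S:proofs} contains the proofs, and Section \ref{S:remarks} three brief
remarks.

\bigskip\noindent
{\bf Notation.} {\small Functions are real valued, $\|\cdot\|_q$ is the norm of
$L^q(\R^n)$, and weighted integrals are taken over $\R^n_+$. The ball with center $x$
and radius $r$ is $B_r(x)$, the volume of the unit ball is $\omega_n$, and
$e_1=(1,0,\dots,0)$. For $n=1$ the variables $x',z'$ are absent. We abbreviate
$\Sl=\mathcal S_s^{\lambda,p}(\R^n_+)$. The letter $c$ stands for positive constants
that depend only on $n,s,p$.}

\section{Proofs}
\label{S:proofs}

Both lemmas hold in the whole range (\ref{eq:data}).

\begin{Lemma}
\label{L:ball}
Let $u\in\Dp$ and $\|x_1^{-b}u\|_p=1$. There are a number $t\ge1$ and a function
$\tilde u$ of the form (\ref{eq:sym}) such that
$$
t^{pb}\le c\,[u]^2\Big(\int_{B_1(te_1)}|\tilde u|\,dx\Big)^{p-2}.
$$
\end{Lemma}

\proof
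Fix a finite-valued representative of $u$ and put $V=x_1^{-pb}|u|^{p-2}$, so that
$\irp Vu^2dx=1$. Let $\kappa>0$ be a number to be chosen. For $x\in\R^n_+$ with
$u(x)\ne0$, define $r=r(x)>0$ by
$$
V(x)=\kappa r^{-2s},
$$
and let $m(x)$ be the mean value of $|u|$ on $B_r(x)$.

If $r>x_1$, then
\begin{equation}
\label{eq:large}
V(x)u(x)^2\le\kappa\,x_1^{-2s}u(x)^2.
\end{equation}
If $m(x)\le\frac12|u(x)|$, then the mean value of $|u(x)-u(\cdot)|$ on $B_r(x)$ is at
least $\frac12|u(x)|$. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:peak}
V(x)u(x)^2\le\frac{4\kappa}{\omega_nr^{n+2s}}\int_{B_r(x)}(u(x)-u(y))^2dy
\le\frac{4\kappa}{\omega_n}\irn\frac{(u(x)-u(y))^2}{|x-y|^{n+2s}}\,dy.
\end{equation}
Suppose that every $x\in\R^n_+$ with $u(x)\ne0$ falls under one of these two cases.
Then $Vu^2$ is bounded on $\R^n_+$ by the sum of the right-hand sides of
(\ref{eq:large}) and (\ref{eq:peak}). Integrating and using (\ref{eq:Hardy}) and
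(\ref{eq:form}), we get $1\le c_0\kappa[u]^2$ with $c_0=c_0(n,s)$. We choose
$\kappa=(2c_0[u]^2)^{-1}$, which makes this false. So there is a point $z\in\R^n_+$ with
$$
u(z)\ne0,\qquad r:=r(z)\le z_1,\qquad |u(z)|<2m(z).
$$
Put $t=z_1/r\ge1$ and define $\tilde u$ by (\ref{eq:sym}) with these $r$ and $z'$. Since
$(p-2)\frac{n-2s}{2}=2s-pb$, we have
$$
\kappa t^{pb}=r^{2s-pb}|u(z)|^{p-2}
<\Big(2r^{\frac{n-2s}{2}}m(z)\Big)^{p-2}
=\Big(\frac2{\omega_n}\int_{B_1(te_1)}|\tilde u|\,dx\Big)^{p-2},
$$
and the lemma follows from the choice of $\kappa$.
\QED

\begin{Lemma}
\label{L:EL}
Let $u,\f\in\Dp$ and $\|x_1^{-b}u\|_p=1$. Then
$$
\Big|\E(u,\f)-\Sl\irp x_1^{-pb}|u|^{p-2}u\f\,dx\Big|^2
\le\big(\E(u)-\Sl\big)\,\E(\f).
$$
\end{Lemma}

\proof
With $V$ as above, H\"older's inequality gives
$\irp V\f^2dx\le\|x_1^{-b}\f\|_p^2$ for every $\f\in\Dp$. Therefore the symmetric
bilinear form
$$
Q(\f,\psi)=\E(\f,\psi)-\Sl\irp V\f\psi\,dx
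$$
satisfies $0\le Q(\f,\f)\le\E(\f)$ on $\Dp$. Also $Q(u,u)=\E(u)-\Sl$. The claim follows
from $Q(u,\f)^2\le Q(u,u)Q(\f,\f)$.
\QED

\noindent{\bf Proof of Theorem \ref{T:sub}.}
We allow $p=\sstar$ until the last paragraph. Take $u_h\in\Dp$ with
$\|x_1^{-b}u_h\|_p=1$ and $\E(u_h)\to\Sl$. This sequence is bounded in $\Dp$. After
replacing each $u_h$ by the transform given by Lemma \ref{L:ball}, we have
\begin{equation}
\label{eq:mass}
\int_{B_1(t_he_1)}|u_h|\,dx\ge\delta\,t_h^{\frac{pb}{p-2}}\ge\delta
\end{equation}
for some $t_h\ge1$ and some $\delta>0$ independent of $h$.

We claim that {\em if $t_h$ is bounded, then $\Sl$ is achieved}. Along a subsequence,
$u_h\to u$ weakly in $\Dp$, so $\|x_1^{-b}u\|_p\le1$. By the Rellich theorem,
$u_h\to u$ and $|u_h|^{p-2}u_h\to|u|^{p-2}u$ in $L^1_{\rm loc}(\R^n)$, because
$p-1<\sstar$. The balls in (\ref{eq:mass}) lie in a fixed bounded set, hence $u\ne0$.
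Applying Lemma \ref{L:EL} to $u_h$ and letting $h\to\infty$, we find
$$
\E(u,\f)=\Sl\irp x_1^{-pb}|u|^{p-2}u\f\,dx
\qquad\text{for all }\f\in\mathcal C^\infty_0(\R^n_+).
$$
By density we may take $\f=u$, and so
\begin{equation}
\label{eq:min}
\E(u)=\Sl\|x_1^{-b}u\|_p^p\le\Sl\|x_1^{-b}u\|_p^2.
\end{equation}
Thus $u$ is a minimizer, as claimed.

The left-hand side of (\ref{eq:mass}) is at most $c\|u_h\|_\sstar$, which is bounded.
If $p<\sstar$, then $b>0$, and (\ref{eq:mass}) forces $t_h$ to be bounded.
\QED

\noindent{\bf Proof of Theorem \ref{T:gap}.}
Now $p=\sstar$ and $b=0$. For $\f\in\mathcal C^\infty_0(\R^n)$ put
$\f_t=\f(\cdot-te_1)$. Then
\begin{equation}
\label{eq:shift}
\f_t\in\mathcal C^\infty_0(\R^n_+)\ \text{ for large }t,\qquad
\|x_1^{-s}\f_t\|_2\to0\ \text{ as }t\to\infty.
\end{equation}
Testing $\Sl$ with $\f_t$ gives $\Sl\|\f\|_\sstar^2\le[\f]^2$ in the limit, and $i)$
follows by density.

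If $\lambda\le0$ and $0\ne u\in\Dp$, then
$\E(u)\ge[u]^2>\mathcal S_s\|u\|_\sstar^2$, since the extremals in (\ref{eq:Sobolev})
vanish nowhere. Together with $i)$, this proves $ii)$.

For $iii)$, put $U=U_s/\|U_s\|_\sstar$ and, for $R\ge1$,
$$
w_R=(U-\eps)^+,\qquad\text{where }\ \eps=U(Re_1)\le cR^{2s-n}.
$$
Truncation does not increase differences, so $[w_R]^2\le[U]^2=\mathcal S_s$ by
(\ref{eq:form}). The function $U^{\sstar-1}=c(1+|x|^2)^{-\frac{n+2s}{2}}$ is integrable,
so H\"older's inequality yields
$$
\|w_R\|_\sstar\ge\irn U^{\sstar-1}w_R\,dx\ge\irn U^{\sstar-1}(U-\eps)\,dx
\ge1-cR^{2s-n}.
$$
Hence $\|w_R\|_\sstar^2\ge2\|w_R\|_\sstar-1\ge1-cR^{2s-n}$. The translate
$w_R(\cdot-2Re_1)$ is Lipschitz and has compact support in $\{R\le x_1\le3R\}$, so it
belongs to $\Dp$. Testing $\Sl$ with it, we obtain
$$
\Sl\,(1-cR^{2s-n})\le\mathcal S_s-\lambda(3R)^{-2s}\|w_R\|_2^2.
$$
If $\Sl=\mathcal S_s$, it follows that $\lambda R^{n-4s}\|w_R\|_2^2\le c$ for all
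$R\ge1$. But $\|w_R\|_2$ increases to $\|U\|_2\in(0,\infty]$ as $R\to\infty$, and
$\|U\|_2=\infty$ when $n=4s$. This is a contradiction for every $n\ge4s$.
\QED

\noindent{\bf Proof of Theorem \ref{T:crit}.}
Assume $\Sl<\mathcal S_s$, and take $u_h$ and $t_h$ as in (\ref{eq:mass}), with
$p=\sstar$. By the claim in the proof of Theorem \ref{T:sub}, it is enough to show that
$t_h$ is bounded.

Suppose that $t_h\to\infty$ along a subsequence. The functions $v_h=u_h(\cdot+t_he_1)$
are bounded in $\mathcal D^s(\R^n)$, so we may assume that they converge weakly to some
$v$. As before, $\|v\|_\sstar\le1$, we have $v\ne0$ by (\ref{eq:mass}), and
$|v_h|^{\sstar-2}v_h\to|v|^{\sstar-2}v$ in $L^1_{\rm loc}(\R^n)$.

Fix $\f\in\mathcal C^\infty_0(\R^n)$ and apply Lemma \ref{L:EL} to $u_h$ and $\f_{t_h}$.
The right-hand side tends to zero, because $\E(\f_{t_h})\le[\f]^2$. On the left, the
Hardy term is at most $\lambda\|x_1^{-s}u_h\|_2\|x_1^{-s}\f_{t_h}\|_2$ in absolute
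value, and this tends to zero by (\ref{eq:Hardy}) and (\ref{eq:shift}). Translating the
other two terms back and passing to the limit, we get
$$
\langle\Ds v,\f\rangle=\Sl\irn|v|^{\sstar-2}v\f\,dx .
$$
By density we may take $\f=v$. Then
$$
\mathcal S_s\|v\|_\sstar^2\le[v]^2=\Sl\|v\|_\sstar^\sstar\le\Sl\|v\|_\sstar^2,
$$
which contradicts $\Sl<\mathcal S_s$. The assertion for $n\ge4s$ now follows from
Theorem \ref{T:gap} $iii)$.
\QED

\section{Additional remarks}
\label{S:remarks}

{\bf 1.} The minimizing sequence above was arbitrary. Since equality must hold in
(\ref{eq:min}), we have $\|x_1^{-b}u\|_p=1$ and $\E(u)=\Sl=\lim\E(u_h)$, so the weak
convergence is strong. Thus, if $p<\sstar$, or if $p=\sstar$ and $\Sl<\mathcal S_s$,
every normalized minimizing sequence is relatively compact in $\Dp$ up to the
transforms (\ref{eq:sym}).

\medskip\noindent
{\bf 2.} By homogeneity, Lemma \ref{L:ball} gives the inequality
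$$
\|x_1^{-b}u\|_p^p\le c\,[u]^2\sup_{z\in\R^n_+,\ 0<r\le z_1}
\Big(\frac r{z_1}\Big)^{pb}
\Big(r^{-\frac{n+2s}{2}}\int_{B_r(z)}|u|\,dx\Big)^{p-2},\qquad u\in\Dp.
$$
For $b=0$ this is a half-space form of the refined Sobolev inequality of Palatucci and
Pisante \cite{PP}. For $b>0$ the factor $(r/z_1)^{pb}$ is what keeps the ball from
moving away from the boundary.

\medskip\noindent
{\bf 3.} Two questions raised in \cite[Section 3]{MN} lie outside Theorems
\ref{T:sub}--\ref{T:crit} and are not addressed here. One is attainability at
$\lambda=\mathcal H_s$, where $\E$ no longer controls $[u]^2$. The other is whether the
critical constant can be attained when $2s<n<4s$.

\end{document}
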